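\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\cc}{\mathsf{c}}

\title[Hermitian $K$-theory of Lagrangian Grassmannians]{Hermitian $K$-theory of Lagrangian Grassmannians via pairs of Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

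\begin{document}

\begin{abstract}
Huang and Xie decomposed the Hermitian $K$-theory of a Lagrangian Grassmannian over a regular base into copies of the $K$-theory and the Hermitian $K$-theory of the base, using pull-push maps through reducible Gorenstein schemes. We give a short proof of their theorem, with the same schemes and in the same generality. We group the Schubert cells into singletons and pairs, so that each pair is an affine bundle over a projective line with an odd twist. The pull-push map is triangular for this stratification, and its diagonal entries are equivalences. The proof also shows that the maps on the $K$-theory summands depend on how one identifies twists that differ by a square. We specify an identification that works, and show that the naive one fails.
\end{abstract}
\maketitle

\section{Introduction}

The algebraic $K$-theory of a cellular scheme can be read off from Quillen's localization and homotopy invariance theorems \cite{Qui}. The classes of the closures of the cells form a basis because they are triangular with respect to the cells. In Hermitian $K$-theory a cell need not carry such a class, since a pushforward exists only for the right twist. For Grassmannians, Balmer--Calm\`es \cite{BC} and Huang--Xie \cite{HX23} overcame this by describing the connecting homomorphisms through a blow-up. For Lagrangian Grassmannians, Martirosian \cite{Mar} computed the Witt groups using two successive blow-ups, and Huang and Xie \cite{HX25} then computed the Hermitian $K$-theory and gave a geometric basis.

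In this paper we show that the triangular argument proves the theorem of \cite{HX25}, once suitable cells are taken two at a time. Let $S$ be a regular scheme with $\frac12\in\SO_S$. Let $V$ be a symplectic bundle of rank $2n\geq 2$ on $S$ with a complete flag of subbundles
\[
0=V_0\subset V_1\subset\dots\subset V_n=V_n^\perp\subset\dots\subset V_1^\perp\subset V .
\]
Write $X=\LG(n,V)$, and let $\Delta$ be the determinant of its tautological bundle. Let $\fA_n$ and $\fE_n$ be the sets of almost even and of $K$-even shifted Young diagrams, with $\fA_n=\fA_n^r\sqcup\fA_n^c$; they are recalled in Definition \ref{def:diagrams}. To state the four cases of the theorem at once, put
\[
(\fA_n^0,\fA_n^1):=\begin{cases}(\fA_n^c,\ \fA_n^r)&\text{if $n$ is even,}\\ (\fA_n,\ \emptyset)&\text{if $n$ is odd.}\end{cases}
\]

\begin{theorem}[Theorem \ref{thm:main}; cf.\ {\cite[Theorems 1.1 and 5.5]{HX25}}]\label{thm:intro}
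For every line bundle $M$ on $S$, every $m\in\mathbb Z$ and every $\epsilon\in\{0,1\}$, the map
\[
\Big(\sum\mu^\epsilon_\Lambda,\sum\xi^\epsilon_\Lambda\Big):\ \bigoplus_{\Lambda\in\fE_n\setminus\fA_n^\epsilon}K(S)\ \oplus\bigoplus_{\Lambda\in\fA_n^\epsilon}\GW^{[m-|\Lambda|]}(S,M)\longrightarrow\GW^{[m]}(X,\Delta^{\epsilon}\otimes M)
\]
is an equivalence of spectra. Here $\xi^\epsilon_\Lambda$ is the pull-push map through the generalized Lagrangian flag scheme that \cite{HX25} attaches to $\Lambda$, and $\mu^\epsilon_\Lambda$ is the pull-push map in $K$-theory followed by the hyperbolic map, normalized as in \eqref{eq:mu}.
\end{theorem}

The normalization needs a comment. In \cite{HX25} twists are compared in the Picard group modulo two, and the resulting identifications are left implicit. For $\xi^\epsilon_\Lambda$ every identification works. For $\mu^\epsilon_\Lambda$ we take the hyperbolic map for the twist $\Delta^{\epsilon+2\kappa}\otimes M$, with an explicit integer $\kappa$ depending on $\Lambda$ and $\epsilon$, and then cancel the square. Some such choice is necessary: if the definition in \cite{HX25} is read literally, with $\kappa=0$ throughout, the statement is false for $n=3$ (Appendix \ref{app}).

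We now recall the indexing sets. A \emph{shifted Young diagram} in the shifted $n$-frame is a strict partition with parts at most $n$. Its boundary is a lattice path of $n$ steps that starts at the top right corner of the frame. We identify the diagram with the word $u=u_1\cdots u_n$ in which $u_i=\rr$ if the $i$-th step is vertical (that is, if $n+1-i$ is a part), and $u_i=\cc$ if it is horizontal. All $2^n$ words occur. The \emph{segments} of the boundary are the maximal runs of equal letters, and the number of boxes is $|u|=\sum_{u_i=\rr}(n+1-i)$.

\begin{definition}\label{def:diagrams}
The \emph{pivot} $p=p(u)$ is the least $p\in\{1,\dots,n\}$ such that $p\equiv n\pmod 2$ and either $p=n$ or $u_p\neq u_{p+1}$. The diagram $u$ is \emph{almost even} if $p=n$, and \emph{$K$-even} if $u_p=\cc$. The sets $\fA_n^r$ and $\fA_n^c$ consist of the almost even diagrams with $u_1=\rr$ and $u_1=\cc$ respectively. We write $a=a(u)$ for the number of letters $\rr$ among $u_1,\dots,u_{p-1}$.
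\end{definition}

These are the notions of \cite{Mar} and \cite{HX25}: the index of a diagram in \cite{HX25} is the number of the segment that ends with the $p$-th step.

The proof pairs each diagram outside $\fA_n^\epsilon$ with the diagram obtained by adding or removing one box at the pivot. The two Schubert cells of a pair form an affine bundle over a projective line on which the twist is odd, so they contribute one copy of $K(S)$. Each unpaired cell contributes one copy of $\GW(S)$. The flag scheme of a diagram maps into the corresponding Schubert variety, isomorphically over the cell or the pair of cells. So the map in Theorem \ref{thm:intro} is triangular, and its diagonal entries involve only smooth open parts of the flag schemes.

The only earlier proof known to us is the one in \cite{HX25}. Compared with it, we need no blow-up, no formula for a connecting homomorphism, no base change other than restriction to an open subscheme, and no comparison of units on singular schemes. The four cases are treated together.

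The flag schemes and the padding used to define them are due to Huang and Xie. Lemma \ref{lem:lci} is their result \cite[\S2.5]{HX25}, which we reprove from the same tower of bundles; no result of \cite{HX25} is assumed. The formula for a projective line with odd twist goes back to Walter \cite{Wal}, and Calm\`es and Fasel \cite{CF} used it to prove the vanishing of twisted Witt groups of flag varieties. Our pairing is modelled on the matchings of discrete Morse theory \cite{For}. The parity in Lemma \ref{lem:pair} is an algebraic counterpart of the rule for incidence numbers of real Schubert cells \cite{Koc,Mat}.

\subsection{Some consequences}

\subsubsection{Witt groups}
Passing to negative homotopy groups, where $K(S)$ vanishes, we get
\[
W^m(X,\Delta^\epsilon\otimes M)\cong\bigoplus_{\Lambda\in\fA_n^\epsilon}W^{m-|\Lambda|}(S,M).
\]
This reproves the computation of \cite{Mar}, and that of \cite{Zib} over $\mathbb C$.

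\subsubsection{Other models}
Theorem \ref{thm:main} allows other flag schemes on the $K$-theory summands. In particular these may all be taken smooth over $S$.

\subsection*{Convention}
As in \cite{HX25}, schemes are separated, Noetherian, finite-dimensional and defined over $\mathbb Z[\frac12]$. A \emph{point} is a field-valued point, and locally closed subsets carry the reduced structure. On a reduced scheme, a map of vector bundles of constant rank has subbundles as kernel and image, and a morphism is determined by its effect on points. We use both facts without comment. An \emph{affine bundle} is a Zariski locally trivial bundle of affine spaces. Structure maps to $S$ are denoted by $q$, and pullbacks of bundles are usually omitted from the notation.

\section{Geometry of Lagrangian Grassmannians}

\subsection{Schubert cells}
For a point $L$ of $X$ and $0\le j\le n$, let $\gamma_L(j)$ be the rank of the map $L\to V_j^\vee$ given by the form. Then
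\begin{equation}\label{eq:gamma}
\dim(L\cap V_j)=j-\gamma_L(j),\qquad \dim(L\cap V_j^\perp)=n-\gamma_L(j).
\end{equation}
For a word $u$, let $\gamma_u(j)$ be the number of letters $\cc$ among $u_1,\dots,u_j$. The function $\gamma_L$ starts at $0$ and grows in steps of $0$ or $1$, so it equals $\gamma_u$ for exactly one $u$. Write $v\preceq u$ if $\gamma_v\le\gamma_u$, and put
\[
C_u=\{L\mid\gamma_L=\gamma_u\},\qquad Z_u=\{L\mid\gamma_L\le\gamma_u\}=\bigcup_{v\preceq u}C_v .
\]
By semicontinuity of rank, $Z_u$ is closed in $X$ and $C_u$ is open in $Z_u$. The following description is standard.

\begin{lemma}\label{lem:cell}
The cell $C_u$ is an affine bundle over $S$, of codimension $|u|$ in $X$. Put $\lambda_j=V_j/V_{j-1}$ if $u_j=\rr$, and $\lambda_j=(V_j/V_{j-1})^\vee$ if $u_j=\cc$. On $C_u$ we have
\[
\Delta\cong\bigotimes_j\lambda_j,\qquad \det N^\vee_{C_u/X}\cong\bigotimes_{i\,:\,u_i=\rr}\ \bigotimes_{j\geq i}(\lambda_i\otimes\lambda_j).
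\]
\end{lemma}

\begin{proof}
Locally on $S$, choose a symplectic basis $e_1,\dots,e_n,e_n^*,\dots,e_1^*$ which, in this order, is adapted to the flag. Put $(x_j,y_j)=(e_j,e_j^*)$ if $u_j=\rr$, and $(x_j,y_j)=(e_j^*,-e_j)$ if $u_j=\cc$. By \eqref{eq:gamma}, a point $L$ lies in $C_u$ if and only if its intersections with the flag jump exactly at $x_1,\dots,x_n$. Reduced echelon form then shows that $C_u$ lies in the affine chart of $X$ on which $L$ has a basis
\[
z_i=x_i+\sum_j s_{ij}y_j,\qquad s_{ij}=s_{ji},
\]
and that it is cut out there by the $s_{ij}$ for which $y_j$ comes after $x_i$. This condition is symmetric in $i$ and $j$, and for $i\le j$ it says that $u_i=\rr$. This proves the first assertion.

On $C_u$ the flag cuts out a filtration of the tautological bundle $L$ with graded pieces $\lambda_j$, which gives the formula for $\Delta$. It induces a filtration of $\Omega_{X/S}=S^2L$ with graded pieces $\lambda_i\otimes\lambda_j$ for $i\le j$, and the local basis $ds_{ij}=z_iz_j$ is adapted to this filtration. The conormal bundle is spanned by the $ds_{ij}$ with $i\le j$ and $u_i=\rr$, which gives the second formula.
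\end{proof}

From $\Omega_{X/S}=S^2L$ we also get $\omega_{X/S}\cong\Delta^{n+1}$.

\subsection{Pairs of cells}
Let $u$ be a word with pivot $p$. Let $u'$ be obtained from $u$ by interchanging $u_p$ and $u_{p+1}$ if $p<n$, and by changing the last letter if $p=n$. The words $u$ and $u'$ have the same $p$ and the same $a$, and exactly one of them is $K$-even. If this is $u$, then $\gamma_{u'}(p)=\gamma_u(p)-1$, and
\begin{equation}\label{eq:pair}
C_u\cup C_{u'}=\{L\mid\gamma_L(j)=\gamma_u(j)\text{ for all }j\neq p\}.
\end{equation}

\begin{lemma}\label{lem:pair}
Let $u$ be $K$-even and put $T=C_u\cup C_{u'}$. Then $T$ is an affine bundle over the $\PP^1$-bundle $\PP=\PP(V_{p+1}/V_{p-1})$, where $V_{n+1}:=V_{n-1}^\perp$. It has codimension $|u|$ in $X$. The line bundles $\Delta|_T$ and $\det N_{T/X}$ are pulled back from line bundles on $\PP$ whose degrees on the fibres of $\PP\to S$ are, respectively,
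\[
-2\ \text{ and }\ 2a+n-p+1\quad\text{if }p<n,\qquad\qquad -1\ \text{ and }\ a\quad\text{if }p=n.
\]
\end{lemma}

\begin{proof}
Over $\PP$, define a new complete flag by replacing $V_p$ with the preimage $V_p'$ of $\SO(-1)\subset V_{p+1}/V_{p-1}$. Let $\widetilde T\subset X\times_S\PP$ be the Schubert cell of $u'$ for this flag. Its points are the pairs $(L,V_p')$ with $L\in T$ and $L\cap V'_p\neq L\cap V_{p-1}$. For $L\in T$ the space $(L\cap V_{p+1})/(L\cap V_{p-1})$ is a line, so there is exactly one such $V_p'$, namely $(L\cap V_{p+1})+V_{p-1}$. This formula defines a morphism inverse to the projection $\widetilde T\to T$. By Lemma \ref{lem:cell} over the base $\PP$, the scheme $T\cong\widetilde T$ is an affine bundle over $\PP$, of codimension $|u'|-1=|u|$ in $X$. Comparing canonical bundles gives
\[
\det N_{T/X}\cong\det N_{\widetilde T/X\times_S\PP}\otimes\omega_{\PP/S}.
\]

We now read off the degrees from Lemma \ref{lem:cell}, applied to $u'$. If $p<n$, then $u'_pu'_{p+1}=\rr\cc$, so $\lambda_p$ and $\lambda_{p+1}$ have degree $-1$ and the other $\lambda_j$ have degree $0$. Hence $\Delta$ has degree $-2$. In the degree of $\det N_{\widetilde T/X\times_S\PP}$, each of the $a$ indices $i<p$ with $u'_i=\rr$ contributes $2$, the index $i=p$ contributes $(n-p+1)+2$, and the others contribute $0$. If $p=n$, then $\lambda_n$ has degree $-1$ and the other $\lambda_j$ have degree $0$. Hence $\Delta$ has degree $-1$, each of the $a$ indices $i<n$ contributes $1$, and $i=n$ contributes $2$. In both cases we add $\deg\omega_{\PP/S}=-2$.
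\end{proof}

\subsection{Generalized Lagrangian flag schemes}
Following \cite{HX25}, let $\mathring V$ be the orthogonal sum of $V$ and a trivial symplectic plane with basis $e_0,e_0^*$. Put $W_{-1}=0$ and $W_d=V_d\oplus\SO e_0$ for $0\le d\le n$. We identify a Lagrangian $L\subset V$ with $L\oplus\SO e_0$, so that $X$ parametrizes the Lagrangians of $\mathring V$ that contain $W_0$. With this convention $\Delta=\det(L/W_0)$, and $\gamma_L(d)$ is the rank of $L\to W_d^\vee$.

\begin{definition}\label{def:marking}
A \emph{marking} of a word $u$ consists of integers $0\le d_0<\dots<d_k\le n$, together with integers $t_i\geq1$ and $\delta_i\in\{0,1\}$ for $0\le i<k$, such that
\begin{equation}\label{eq:marking}
u=\rr^{d_0}\,\big(\cc^{t_0}\rr^{d_1-d_0-t_0}\big)\cdots\big(\cc^{t_{k-1}}\rr^{d_k-d_{k-1}-t_{k-1}}\big)\,\cc^{n-d_k}
\end{equation}
and such that $d_k<n$ if $u_n=\cc$. The associated \emph{generalized Lagrangian flag scheme} $Y$ is the projective $S$-scheme that parametrizes Lagrangian subbundles $L^{(0)},\dots,L^{(k)}$ of $\mathring V$ and subbundles $P^{(0)},\dots,P^{(k-1)}$ with
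\[
W_{d_i}\subset L^{(i)},\qquad W_{d_i-\delta_i}\subset P^{(i)},\qquad L^{(i)}\supset P^{(i)}\subset L^{(i+1)},
\]
where the last two inclusions have corank $t_i$. Let $f:Y\to X$ be the morphism given by $L^{(0)}$.
\end{definition}

In the notation of \cite{HX25}, $Y$ is $\mathrm{LF}_{\mathbf d+\mathbf 1}(\mathbf d^{<k}+\mathbf 1-\boldsymbol\delta;\mathring V_\bullet)_{\mathbf t}$.

\begin{lemma}\label{lem:lci}
The morphism $Y\to S$ is a flat local complete intersection of constant relative dimension, so $Y$ is Gorenstein. It is smooth if all $\delta_i=0$. If all $\delta_i=1$, then
\[
\omega_{Y/S}\cong\det(L^{(k)}/W_{d_k})^{n-d_k+1}\otimes\bigotimes_{i<k}\Big(\det(L^{(i)}/W_{d_i})^{t_i}\otimes\det(L^{(i+1)}/P^{(i)})^{-(n-d_i-t_i+1)}\Big).
\]
\end{lemma}

\begin{proof}
Let $Y_i$ parametrize the data with superscripts at least $i$, so that $Y_0=Y$. The scheme $Y_k$ is the Lagrangian Grassmannian of $W_{d_k}^\perp/W_{d_k}$, which accounts for the first factor. Fix $i<k$, drop the index $i$, and write $L'=L^{(i+1)}$ and $h=n-d-t+\delta$. Over $Y_{i+1}$, first choose $P/W_{d-\delta}$ of rank $h$ in $L'/W_{d-\delta}$, and then choose a Lagrangian $L/P$ of $P^\perp/P$. This gives a smooth morphism $G\to Y_{i+1}$ with
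\[
\omega_{G/Y_{i+1}}\cong\det(P/W_{d-\delta})^{t}\otimes\det(L'/P)^{-h}\otimes\det(L/P)^{t+1}.
\]
The subscheme $Y_i\subset G$ is defined by $W_d\subset L$. If $\delta=0$, then $Y_i=G$.

Let $\delta=1$. Since $W_d\subset L'\subset P^\perp$ and $W_{d-1}\subset L$, the form induces a pairing $(W_d/W_{d-1})\otimes(L/P)\to\SO_G$. This is a section of a bundle of rank $t$, and $Y_i$ is its zero scheme. Consider a fibre of $G\to Y_{i+1}$. The locus $W_d\subset P$ has codimension $t$ or is empty. If $W_d\not\subset P$, the Lagrangians containing $P+W_d$ form a variety of dimension $\binom t2=\binom{t+1}2-t$. Thus the zero scheme has codimension $t$ in every fibre. The fibres are smooth, so the section is regular on each of them. Hence it is regular and $Y_i$ is flat over $Y_{i+1}$ \cite[11.3.8]{EGA}. By adjunction,
\[
\omega_{Y_i/Y_{i+1}}\cong\omega_{G/Y_{i+1}}\otimes(W_d/W_{d-1})^{-t}\otimes\det(L/P)^{-1}\cong\det(L/W_d)^t\otimes\det(L'/P)^{-h}.\qedhere
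\]
\end{proof}

\begin{lemma}\label{lem:iso}
For any marking of $u$, let $U\subset X$ be the open set on which $\gamma_L(d_j)\geq\gamma_u(d_j)$ for all $j$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The image of $f$ lies in $Z_u$.
\item The morphism $f$ restricts to an isomorphism $f^{-1}(U)\to Z_u\cap U$.
\item The set $U$ contains $C_u$. If $u$ is $K$-even, it also contains $C_{u'}$.
\end{enumerate}
In particular, the relative dimension of $Y$ over $S$ is that of $X$ minus $|u|$.
\end{lemma}

\begin{proof}
(i) Take a point of $Y$ and write $L=L^{(0)}$. The subspace $Q_j=L\cap P^{(0)}\cap\dots\cap P^{(j-1)}$ lies in $L^{(j)}\subset W_{d_j}^\perp$. By induction on $j$, its codimension in $L$ is at most $t_0+\dots+t_{j-1}=\gamma_u(d_j)$. Hence $\gamma_L(d_j)\le\gamma_u(d_j)$. By \eqref{eq:marking}, $\gamma_u$ is the largest function with steps $0$ or $1$ that satisfies these bounds. So $\gamma_L\le\gamma_u$.

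(ii) For a point $L$ of $X$ and $0\le d\le d'\le n$, the subspace
\[
R(d,d'):=(L\cap W_{d'}^\perp)+W_d
\]
is isotropic of dimension $n+1-\gamma_L(d')+\gamma_L(d)$, because its two summands meet in $L\cap W_d$. On $Z_u\cap U$ we have $\gamma_L(d_j)=\gamma_u(d_j)$ for all $j$. So the formulas
\begin{equation}\label{eq:section}
L^{(j)}=R(d_j,d_j),\qquad P^{(j)}=R(d_j,d_{j+1})
\end{equation}
define a section $Z_u\cap U\to f^{-1}(U)$ of $f$.

Conversely, at a point of $f^{-1}(U)$ the inclusion $Q_j\subset L\cap W_{d_j}^\perp$ is an equality, by comparison of codimensions. Hence $L^{(j)}$ contains $R(d_j,d_j)$, and equals it for dimension reasons. In the same way,
\begin{equation}\label{eq:kernel}
P^{(j)}\subset L^{(j)}\cap W_{d_{j+1}}^\perp=R(d_j,d_{j+1})
\end{equation}
is an equality. Thus \eqref{eq:section} holds at every point of $f^{-1}(U)$.

It remains to see that $f^{-1}(U)$ is reduced. By the equality in \eqref{eq:kernel}, the map of bundles $L^{(j)}/P^{(j)}\to W_{d_{j+1}}^\vee$ is injective at every point of $f^{-1}(U)$, and so is locally split injective there. It kills the image of $W_{d_j}$, so $W_{d_j}\subset P^{(j)}$ holds on $f^{-1}(U)$. Therefore $f^{-1}(U)$ is an open subscheme of the flag scheme with all $\delta_j=0$, which is smooth over $S$.

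(iii) The first assertion is clear. For the second, by \eqref{eq:pair} it suffices to check that $p\neq d_j$ for all $j$. If $p<n$, then $u_{p+1}=\rr$, whereas $u_{d_j+1}=\cc$ whenever $d_j<n$. If $p=n$, then $u_n=\cc$, so $d_k<n$.

Finally, (ii) and (iii) identify $C_u$ with an open subscheme of $Y$, which gives the dimension.
\end{proof}

\section{On the stratification}

Fix $\epsilon\in\{0,1\}$. An almost even word consists of one initial letter if $n$ is even, then a sequence of blocks $\rr\rr$ and $\cc\cc$, and then one final letter. For such a word, $a$ is odd exactly when $n$ is even and $u_1=\rr$. Hence
\begin{equation}\label{eq:A}
\fA_n^\epsilon=\{u\mid p(u)=n\ \text{ and }\ a(u)\equiv\epsilon\bmod 2\}.
\end{equation}
It follows that $u\mapsto u'$ is an involution of the complement of $\fA_n^\epsilon$, with one $K$-even word in each orbit. Put $\fB=\fA_n^\epsilon\cup\fE_n$. Then $X$ is the disjoint union of the strata
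\[
T_u:=\begin{cases}C_u&\text{if }u\in\fA_n^\epsilon,\\ C_u\cup C_{u'}&\text{if }u\in\fE_n\setminus\fA_n^\epsilon,\end{cases}
\]
indexed by $u\in\fB$, and $T_u\subset Z_u$. Let $\le$ be the lexicographic order on words, with $\rr<\cc$.

\begin{lemma}\label{lem:order}
Let $u,w\in\fB$. If $T_w$ meets $Z_u$, then $w\le u$.
\end{lemma}

\begin{proof}
Looking at the first letter where two words differ, we see that $v\preceq u$ implies $v\le u$. So we only have to treat the case where $w\in\fE_n\setminus\fA_n^\epsilon$ and $w'\preceq u$. Let $p=p(w)$, and suppose that $u<w$. Then $w'\le u<w$.

If $p=n$, this forces $u=w'$, which is not in $\fB$. If $p<n$, then $u$ and $w$ have the same first $p-1$ letters, and $u_pu_{p+1}$ is $\rr\cc$ or $\cc\rr$. Thus $p(u)=p$, and $u\in\fB$ forces $u_pu_{p+1}=\cc\rr$. Now $\gamma_w(p)=\gamma_u(p)$, while $\gamma_w(j)=\gamma_{w'}(j)\le\gamma_u(j)$ for $j\neq p$. So $w\preceq u$, which contradicts $u<w$.
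\end{proof}

List $\fB$ as $u^1<\dots<u^N$, and define open sets $O_j=X\setminus\bigcup_{i<j}Z_{u^i}$. By Lemma \ref{lem:order}, $O_j=\bigcup_{i\geq j}T_{u^i}$. Therefore
\begin{equation}\label{eq:filtration}
X=O_1\supset\dots\supset O_{N+1}=\emptyset,\qquad O_j\setminus O_{j+1}=Z_{u^j}\cap O_j=T_{u^j}.
\end{equation}

\begin{example}\label{ex:three}
For $n=3$ and $\epsilon=0$, the strata consist of the following cells, in this order:
\[
\{\rr\rr\rr\},\quad\{\rr\rr\cc\},\quad\{\cc\rr\rr,\rr\cc\rr\},\quad\{\cc\rr\cc,\rr\cc\cc\},\quad\{\cc\cc\rr\},\quad\{\cc\cc\cc\}.
\]
For $\epsilon=1$, the first two strata merge into a pair, and so do the last two.
\end{example}

\section{Proof of the main theorem: The triangular basis}

\subsection{Tools from Hermitian \texorpdfstring{$K$}{K}-theory}
We use Schlichting's spectra $\GW^{[m]}(-,\cL)$ and the hyperbolic map $H:K\to\GW^{[m]}(-,\cL)$, which commutes with pullback \cite{Sch}. Tensoring with a line bundle $A$ gives an equivalence $\GW^{[m]}(-,\cL)\simeq\GW^{[m]}(-,\cL\otimes A^2)$, called \emph{square periodicity}, which takes $H(x)$ to $H(A\otimes x)$. We need four general facts, for quasi-projective $S$-schemes.

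\begin{enumerate}[label={\rm(F\arabic*)},leftmargin=32pt]
\item \emph{Pushforward.} Let $f:Y\to O$ be a proper $S$-morphism, where $O$ is smooth over $S$ of relative dimension $d$, and $Y$ is a flat local complete intersection over $S$ of relative dimension $d-b$. Put $\omega_f=\omega_{Y/S}\otimes\omega_{O/S}^{-1}$. For a line bundle $\cL$ on $O$ there is a map
\[
f_*:\GW^{[m-b]}(Y,\omega_f\otimes\cL)\to\GW^{[m]}(O,\cL).
\]
It is induced by the direct image and the trace map of Grothendieck duality and, like them, it commutes with restriction to open subschemes of $O$ \cite[Theorem 3.4 and \S5]{HX23}. This is the pushforward used in \cite{HX25}.

\item \emph{Localization.} For a closed immersion $\iota:T\to O$ of smooth $S$-schemes, of codimension $b$, there is a fibre sequence
\[
\GW^{[m-b]}(T,\det N_{T/O}\otimes\cL)\xrightarrow{\ \iota_*\ }\GW^{[m]}(O,\cL)\longrightarrow\GW^{[m]}(O\setminus T,\cL).
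\]
This combines \cite[Theorem 6.6]{Sch} with the d\'evissage theorem of \cite{Xie}; see \cite[Theorem 2.16]{HX23}. Since $\iota_*$ comes from an exact form functor, it commutes with $H$.

\item \emph{Homotopy invariance.} Pullback along an affine bundle over a regular scheme is an equivalence on $\GW^{[m]}(-,\cL)$. This follows from $\mathbb A^1$-invariance and the Mayer--Vietoris property \cite[\S9]{Sch}.

\item \emph{The projective line.} Let $\PP\to S$ be the projective bundle of a vector bundle of rank two, and let $\cL$ be a line bundle on $\PP$ of degree $\pm1$ on the fibres. Then $Hq^*:K(S)\to\GW^{[m]}(\PP,\cL)$ is an equivalence \cite{Wal,Roh}. Indeed, $q^*\mathrm{Perf}(S)$ and $\cL\otimes q^*\mathrm{Perf}(S)$ are the two pieces of a semi-orthogonal decomposition of $\mathrm{Perf}(\PP)$. The duality interchanges them, so the additivity theorem \cite[Proposition 6.8]{Sch} applies.
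\end{enumerate}

\subsection{Construction of the maps}
From now on $\cL=\Delta^\epsilon\otimes M$. We first recall the markings chosen in \cite[\S5.2]{HX25}. Number the lattice points on the boundary of $u$ by $0,\dots,n$. The marks $d_i$ are the following points.
\begin{itemize}
\item On a horizontal segment that ends at or before the point $p$, mark the points at distance $0,2,4,\dots$ from its start. On the later horizontal segments, mark all points. The end point of a horizontal segment is never marked.
\item If $u_n=\rr$, mark the point $n$ as well.
\end{itemize}
Then \eqref{eq:marking} determines $t_i\in\{1,2\}$, and one puts $\delta_i=t_i-1$. The resulting scheme is $\mathrm{LF}^a(u)$. In the \emph{exceptional case}, where $\epsilon=0$, $n$ is even and $u_1=\cc$, the first segment is instead marked at the distances $0,1,3,5,\dots$, and the first entry $\delta_0$ is changed to $1$. The resulting scheme is $\mathrm{LF}^b(u)$. In either case we write $f_u:Y_u\to X$ for the morphism of Definition \ref{def:marking}.

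\begin{lemma}\label{lem:square}
If $u\in\fA_n^\epsilon$, then $\omega_{f_u}\otimes\Delta^\epsilon$ is the square of a line bundle on $Y_u$.
\end{lemma}

\begin{proof}
Outside the exceptional case, the marks $d_i$ with $i<k$ are the starting points of the blocks $\cc\cc$. For these, $t_i=2$, $\delta_i=1$ and $n-d_i$ is odd, so the $i$-th factor in Lemma \ref{lem:lci} is a square. The last mark $d_k$ is $n-1$ or $n$, and its factor is a square or trivial accordingly. Thus $\omega_{Y_u/S}$ is a square. Moreover $\epsilon\equiv n+1 \pmod 2$, so $\omega_{X/S}^{-1}\otimes\Delta^\epsilon=\Delta^{\epsilon-n-1}$ is a square too.

In the exceptional case there is one further mark $d_0=0$, with $t_0=\delta_0=1$. Its factor is $\Delta\otimes\det(L^{(1)}/P^{(0)})^{-n}$. Since $n$ is even, the product of this factor with $\omega_{X/S}^{-1}=\Delta^{-n-1}$ is a square.
\end{proof}

For $u\in\fA_n^\epsilon$, choose a square root as in Lemma \ref{lem:square}, and use square periodicity to define
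\begin{equation}\label{eq:xi}
\xi_u^\epsilon:\GW^{[m-|u|]}(S,M)\xrightarrow{\ q^*\ }\GW^{[m-|u|]}(Y_u,M)\simeq\GW^{[m-|u|]}(Y_u,\omega_{f_u}\otimes\cL)\xrightarrow{\ f_{u*}\ }\GW^{[m]}(X,\cL).
\end{equation}
For $u\in\fE_n\setminus\fA_n^\epsilon$, put
\[
D=2(a-\epsilon)+n-p,\qquad\kappa=\lceil D/4\rceil,
\]
and define
\begin{equation}\label{eq:mu}
\mu_u^\epsilon:K(S)\xrightarrow{\ q^*\ }K(Y_u)\xrightarrow{\ f_{u*}\ }K(X)\xrightarrow{\ H\ }\GW^{[m]}(X,\cL\otimes\Delta^{2\kappa})\simeq\GW^{[m]}(X,\cL).
\end{equation}
Equivalently, $\mu_u^\epsilon(x)=H(\Delta^{-\kappa}\otimes f_{u*}q^*x)$.

\begin{remark}
In the exceptional case, \cite[Theorem 5.5(b)]{HX25} displays a twist by $V_1$ on the base. It arises from the canonical bundle of a padded flag scheme, and has to be read as the first member $W_0\cong\SO_S$ of the padded flag. Lemma \ref{lem:square} confirms that no other twist occurs.
\end{remark}

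\subsection{The main theorem}

\begin{theorem}\label{thm:main}
The map
\[
\Big(\sum\mu^\epsilon_u,\sum\xi^\epsilon_u\Big):\ \bigoplus_{u\in\fE_n\setminus\fA_n^\epsilon}K(S)\ \oplus\bigoplus_{u\in\fA_n^\epsilon}\GW^{[m-|u|]}(S,M)\longrightarrow\GW^{[m]}(X,\cL)
\]
is an equivalence. This holds for every choice of square roots in \eqref{eq:xi}, and it remains true if arbitrary markings are used in \eqref{eq:mu}.
\end{theorem}

\begin{proof}
Let $\phi_j:E_j\to\GW^{[m]}(X,\cL)$ be the component indexed by $u^j$.

\textbf{Step I. The diagonal entries.} Fix $j$. Write $u=u^j$ and $T=T_u$, let $\iota:T\to O_j$ be the closed immersion given by \eqref{eq:filtration}, and put $\cL_T=\det N_{T/X}\otimes\cL$. We claim that the restriction of $\phi_j$ to $O_j$ equals $\iota_*\psi_j$ for an equivalence
\[
\psi_j:E_j\to\GW^{[m-|u|]}(T,\cL_T).
\]
Since $Z_u\cap O_j=T$, Lemma \ref{lem:iso} identifies $f_u^{-1}(O_j)\to O_j$ with $\iota$. Pushforward commutes with restriction to $O_j$, both in $K$-theory and, by (F1), in Hermitian $K$-theory. So after this restriction we may replace $f_u$ by $\iota$ in \eqref{eq:xi} and \eqref{eq:mu}.

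If $u\in\fA_n^\epsilon$, then $\psi_j$ is pullback along $C_u\to S$ followed by square periodicity. It is an equivalence by Lemma \ref{lem:cell} and (F3).

If $u\in\fE_n\setminus\fA_n^\epsilon$, then $\psi_j(x)=H(\Delta^{-\kappa}\otimes q^*x)$, because $\iota_*$ commutes with $H$ and with tensoring by $\Delta^{-\kappa}$. Up to square periodicity, $\psi_j$ is therefore the map
\[
Hq^*:K(S)\to\GW^{[m-|u|]}(T,\cL_T\otimes\Delta^{2\kappa}).
\]
By Lemma \ref{lem:pair}, $T$ is an affine bundle over a $\PP^1$-bundle $\PP$, and $\cL_T\otimes\Delta^{2\kappa}$ comes from $\PP$. If $p<n$, its degree is $D+1-4\kappa$, which is $\pm1$ because $D$ is even. If $p=n$, then $a-\epsilon$ is odd by \eqref{eq:A}, and the degree is $a-\epsilon-2\kappa=-1$. So $\psi_j$ is an equivalence by (F3) and (F4).

\textbf{Step II. Induction on the strata.} We show by descending induction on $j$ that
\[
\Phi_j:=\sum_{i\geq j}\phi_i|_{O_j}:\ \bigoplus_{i\geq j}E_i\longrightarrow\GW^{[m]}(O_j,\cL)
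\]
is an equivalence. For $j=N+1$ both sides are zero. For $j\le N$, Step I and (F2) give a fibre sequence
\[
E_j\xrightarrow{\ \phi_j|_{O_j}\ }\GW^{[m]}(O_j,\cL)\longrightarrow\GW^{[m]}(O_{j+1},\cL).
\]
The map $\sum_{i>j}\phi_i|_{O_j}$ lifts the equivalence $\Phi_{j+1}$ to the middle term. It therefore splits the sequence, and $\Phi_j$ is an equivalence. The case $j=1$ is the theorem.
\end{proof}

\appendix

\section{On the normalization of the hyperbolic map}\label{app}

This appendix is not used above. It shows that the integers $\kappa$ cannot be left out.

\begin{proposition}
Let $S$ be the spectrum of a field, and let $n=3$, $\epsilon=0$ and $m$ be odd. If $\kappa$ is replaced by $0$ in \eqref{eq:mu}, then the map of Theorem \ref{thm:main} is not surjective on $\pi_0$.
\end{proposition}

\begin{proof}
By Example \ref{ex:three} we have $u^4=\cc\rr\cc$, while $u^5$ and $u^6$ lie in $\fA_3^0$. The word $u^4$ has two boxes, and $p=1$, $a=0$, $\kappa=1$. By Lemma \ref{lem:pair}, its stratum is an affine bundle over $\PP^1$ on which $\det N$ and $\Delta^{-1}$ are the pullbacks of $\SO(3)$ and $\SO(2)$. By Step I, the group $\GW_0^{[m-2]}(\PP^1,\SO(3))$ is infinite cyclic, with generator $\psi_4(1)=H(\SO(2))$. Since $m$ is odd, the forgetful map sends $H(\SO(l))$ to
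\[
[\SO(l)]-[\SO(3-l)]=(2l-3)\,[\SO_{\mathrm{pt}}]\in K_0(\PP^1).
\]
Hence $H(\SO)=-3H(\SO(2))$, and replacing $\kappa$ by $0$ multiplies $\pi_0(\phi_4|_{O_4})$ by $-3$.

The components $\phi_5$ and $\phi_6$ do not change, and the first three components restrict to zero on $O_4$ for any normalization. Since $\Phi_4$ is an equivalence, the modified map followed by restriction to $O_4$ has cokernel $\mathbb Z/3$ on $\pi_0$. But the restriction $\GW_0^{[m]}(X)\to\GW_0^{[m]}(O_4)$ is surjective, because $\Phi_4$ factors through it. So the modified map is not surjective.
\end{proof}

\begin{thebibliography}{HX25}

\bibitem[BC12]{BC} P. Balmer and B. Calm\`es, \emph{Witt groups of Grassmann varieties}, J. Algebraic Geom. \textbf{21} (2012), 601--642.

\bibitem[CF12]{CF} B. Calm\`es and J. Fasel, \emph{Trivial Witt groups of flag varieties}, J. Pure Appl. Algebra \textbf{216} (2012), 404--406.

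\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[For98]{For} R. Forman, \emph{Morse theory for cell complexes}, Adv. Math. \textbf{134} (1998), 90--145.

\bibitem[HX23]{HX23} T. Huang and H. Xie, \emph{The connecting homomorphism for Hermitian $K$-theory: Projective bundles and Grassmannians}, arXiv:2311.02318.

\bibitem[HX25]{HX25} T. Huang and H. Xie, \emph{Hermitian $K$-theory of Lagrangian Grassmannians via reducible Gorenstein models}, arXiv:2508.07166.

\bibitem[Koc95]{Koc} R. R. Kocherlakota, \emph{Integral homology of real flag manifolds and loop spaces of symmetric spaces}, Adv. Math. \textbf{110} (1995), 1--46.

\bibitem[Mar21]{Mar} A. Martirosian, \emph{Witt groups of maximal isotropic Grassmann bundles}, dissertation, Heinrich-Heine-Universit\"at D\"usseldorf, 2021.

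\bibitem[Mat19]{Mat} \'A. K. Matszangosz, \emph{On the cohomology rings of real flag manifolds: Schubert cycles}, arXiv:1910.11149.

\bibitem[Qui73]{Qui} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[Roh22]{Roh} H. Rohrbach, \emph{The projective bundle formula for Grothendieck--Witt spectra}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:2004.07588.

\bibitem[Sch17]{Sch} M. Schlichting, \emph{Hermitian $K$-theory, derived equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra \textbf{221} (2017), 1729--1844.

\bibitem[Wal03]{Wal} C. Walter, \emph{Grothendieck--Witt groups of projective bundles}, $K$-theory preprint archive, no.~644, 2003.

\bibitem[Xie20]{Xie} H. Xie, \emph{A transfer morphism for Hermitian $K$-theory of schemes with involution}, J. Pure Appl. Algebra \textbf{224} (2020).

\bibitem[Zib11]{Zib} M. Zibrowius, \emph{Witt groups of complex cellular varieties}, Doc. Math. \textbf{16} (2011), 465--511.

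\end{thebibliography}

\end{document}
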